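\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\z}{\mathfrak z}
\newcommand{\lv}{\mathfrak l}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Sh}{\mathcal S}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Specm}{Specm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Characters of finite $W$-algebras]
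{Characters of finite $W$-algebras and differential operators on the group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be a nilpotent element of a complex semisimple Lie algebra $\g$,
induced from a nilpotent element $e_0$ of a Levi subalgebra $\lv$. Premet
proved that the finite $W$-algebra $U(\g,e)$ has a $1$-dimensional
representation whenever $U([\lv,\lv],e_0)$ has one. We give a short proof which
needs no reduction modulo $p$, no Fedosov quantisation and no completions. The
algebra $U(\g,e)$ acts on a module quantising a smooth Lagrangian subvariety of
$T^*G$, and evaluating symbols at a point of this subvariety gives the
representation. The same construction gives the Krull dimension of the largest
commutative quotient of $U(\g,e)$. We also shorten the passage from
$1$-dimensional representations to modules of minimal dimension over reduced
enveloping algebras.
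\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{}
Let $G$ be a connected semisimple algebraic group over $\CC$ with Lie algebra
$\g$. Fix a nilpotent orbit $\OO\subset\g$ of dimension $2d$ and an element
$e\in\OO$, and let $U(\g,e)$ be the associated finite $W$-algebra. Let
$\p=\lv\oplus\n$ be a parabolic subalgebra with Levi factor $\lv$ and
nilradical $\n$, and let $\OO_0$ be a nilpotent orbit in $\lv$. One calls $\OO$
{\it induced} from $\OO_0$ if $\OO\cap(\OO_0+\n)$ is dense in $\OO_0+\n$. In that
case
\begin{equation}\label{LS}
\dim\OO=\dim\OO_0+2\dim\n
\end{equation}
by \cite[Thm.~1.3]{LS}. An orbit which is induced from no proper Levi subalgebra
is {\it rigid}. Our main purpose is to give a simple proof of the following
theorem of Premet \cite[Thm.~1.1]{P10}.

\begin{theorem}\label{A}
Let $\OO$ be induced from $\OO_0\subset\lv$, and let $e_0\in\OO_0$. If
$U([\lv,\lv],e_0)$ has a $1$-dimensional representation, then $U(\g,e)$ has one
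too.
\end{theorem}

\subsection{}
Premet's proof passes to characteristic $p$. It establishes a structure theorem
for modular $W$-algebras, uses the Kac--Weisfeiler theory to produce modules of
minimal dimension, induces these, and returns to characteristic zero. Losev
\cite{Lo11} found a proof over $\CC$, which yields more, namely a
dimension-preserving functor on all finite dimensional modules. He embeds
$U(\g,e)$ into a completion of $U(\lv,e_0)$ by means of Fedosov quantisation,
local normal forms for Hamiltonian actions and quantum Hamiltonian reduction. A
modular version of his functor was recently constructed in \cite{GTW}. It is now
known that every $U(\g,e)$ has a $1$-dimensional representation
\cite{Lo10,GRU,P14}. In the exceptional types those papers start from
Theorem~\ref{A}, and we do not use their results.

Our proof occupies Sections~2 and~3. Besides (\ref{LS}), it quotes only the
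description of $\gr U(\g,e)$ as the coordinate ring of the Slodowy slice. A
character of $U([\lv,\lv],e_0)$ gives a Whittaker module over $\lv$. The
$\g$-module induced from it quantises a smooth $d$-dimensional variety $\Lambda$
meeting $\OO$. One would like to apply Whittaker reduction for $e$ to this
module. However, $\Lambda$ need not be transversal to the subspace defining the
reduction, and the Kazhdan gradings for $e$ and $e_0$ are different. Both
difficulties disappear in the algebra of differential operators on $G$, where we
impose the conditions for $e$ on one side of the group and those for $e_0$ on
the other. The resulting module quantises a smooth Lagrangian subvariety of
$T^*G$, so the symbols of its endomorphisms are locally constant.

The ingredients have precedents. Realising $W$-algebras through $T^*G$ is
central to Losev's work \cite{Lo10,Lo11}. Ginzburg \cite{Gi} used transversality
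to prove exactness of Whittaker reduction, and Lemma~\ref{tor} is a variant of
that idea. The rigidity of simple modules along smooth Lagrangians is classical
in microlocal analysis \cite{SKK,KS}. We prove the forms of these facts that we
need. What we believe to be new is their combination in Proposition~\ref{key}.

\subsection{}\label{sheets}
The construction also recovers the results of \cite{P10} on the largest
commutative quotient $U(\g,e)^{\rm ab}$. Put $\E=\Specm U(\g,e)^{\rm ab}$.
Include $e$ in an $\mathfrak{sl}_2$-triple $(e,h,f)$ and let $S=e+\g_f$ be the
Slodowy slice. The irreducible components of $\{x\in\g\mid\dim Gx=2d\}$ are
{\it sheets} of $\g$. Let $\Sh_1,\dots,\Sh_s$ be those containing $e$, and put
$X_i=\Sh_i\cap S$. We write $\Comp$ for the set of irreducible components.

We use the same facts about sheets as \cite{P10}. By Borho \cite{Bo}, there are a
Levi subalgebra $\lv_i$ and a rigid nilpotent element $e_i\in[\lv_i,\lv_i]$ such
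that $\OO$ is induced from the orbit of $e_i$ and $G(e_i+\z(\lv_i)_{\rm reg})$ is
a dense subset of $\Sh_i$. Here $\z(\lv_i)_{\rm reg}$ consists of the central
elements of $\lv_i$ whose centraliser in $\g$ is $\lv_i$. By Katsylo \cite{Ka},
we have $GX_i=\Sh_i$, the group $C(e)=G_e\cap G_f$ acts transitively on
$\Comp(X_i)$, and these components have dimension $\dim\z(\lv_i)$.

\begin{theorem}\label{B}
Suppose that each $U([\lv_i,\lv_i],e_i)$ has a $1$-dimensional representation.
Then there is a surjection
$$\tau\colon\Comp(\E)\twoheadrightarrow\Comp(X_1)\sqcup\dots\sqcup\Comp(X_s)$$
such that $\dim Y\le\dim\tau(Y)$ for all $Y$, with equality for at least one $Y$
in every fibre. In particular,
$\dim U(\g,e)^{\rm ab}=\max_i\dim\z(\lv_i)$.
\end{theorem}

The hypothesis holds if $\OO$ is not rigid and $\g$ is well-behaved in the sense
of \cite{P10}. The 2008 preprint version of \cite[Thm.~1.2]{P10} asserts equality
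for {\it every} $Y$. We do not prove that assertion, and it is contradicted by the
computations in \cite[Sect.~4]{BG}: the variety $\E$ has isolated points for the
induced orbits ${\rm C}_3(a_1)$ in ${\rm F}_4$ and ${\rm A}_3+{\rm A}_1$ in
${\rm E}_6$. Theorem~\ref{B} is the form in which Premet's result is now quoted;
see the introduction to \cite{To}. It is proved in Section~4, again over $\CC$.

\subsection{}
Section~5 treats the modular result \cite[Thm.~1.4]{P10}. Let $G$ be simple and
simply connected, and let $e$ lie in a Chevalley form $\g_\Z$. Put
$\kk=\overline{\mathbb F}_p$ and $\g_\kk=\g_\Z\otimes\kk$, and let
$\chi\in\g_\kk^*$ correspond to $e\otimes1$ under the Killing form. For
$\xi\in\g_\kk^*$, let $U_\xi(\g_\kk)$ be the quotient of $U(\g_\kk)$ by the
relations $x^p-x^{[p]}=\xi(x)^p$, $x\in\g_\kk$.

\begin{theorem}\label{C}
If $U(\g,e)$ has a $1$-dimensional representation, then $U_\chi(\g_\kk)$ has a
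simple module of dimension $p^d$ for all sufficiently large $p$.
\end{theorem}

Here a spanning argument replaces modular $W$-algebras and their structure
theorem \cite[Thm.~1.3]{P10}. The last step, which moves the $p$-character to
$\chi$, is Premet's, and we reproduce it. The results on primitive ideals in
\cite[Sect.~4]{P10} are a separate matter and are not discussed.

\section{\bf Finite $W$-algebras and their Rees algebras}

\subsection{}\label{GG}
We identify $\g$ with $\g^*$ by a nondegenerate invariant symmetric form
$(\,\cdot\,,\,\cdot\,)$, so that $\Sym(\g)=\CC[\g]$. The choice of form does not
affect $U(\g,e)$ up to isomorphism, since a nilpotent element is conjugate to its
nonzero multiples. Let $\g(i)$ be the $i$-eigenspace of $\ad h$, and let $\gamma$
be the cocharacter of $G$ with derivative $h$. We allow $e=h=f=0$.

Let $\m$ be the sum of $\bigoplus_{i\le-2}\g(i)$ and a Lagrangian subspace of
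$\g(-1)$ for the form $(e,[\,\cdot\,,\,\cdot\,])$. It is the Lie algebra of a
unipotent subgroup $M\subset G$ of dimension $d$. With
$\m_e=\{x-(e,x)\mid x\in\m\}$, one defines
$$Q=U(\g)/U(\g)\m_e,\qquad W=U(\g,e)=(\End_\g Q)^{\rm op}.$$

The {\it Kazhdan grading} of $\CC[\g]$ puts $\g(i)$ in degree $i+2$. It comes from
the $\CC^\times$-action $t*x=t^2\gamma(t)^{-1}x$, which contracts $e+\m^\perp$
and $S$ to $e$. Hence $\CC[e+\m^\perp]$ is nonnegatively graded, with $\CC$ in
degree $0$. The same degrees define the Kazhdan filtrations of $U(\g)$, of $Q$,
and of $W\subset Q$, and $\gr Q=\CC[e+\m^\perp]$. We use the following basic
facts \cite[Lemma~2.1, Thm.~4.1]{GG}; see also \cite{P02}.
\begin{itemize}
\item[(W1)] The action map $M\times S\to e+\m^\perp$ is an isomorphism. It is
$\CC^\times$-equivariant, where $t$ acts on $M$ as conjugation by
$\gamma(t)^{-1}$.
\item[(W2)] If $q\colon e+\m^\perp\to S$ is the resulting projection, then
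$\gr W=q^*\CC[S]$ inside $\gr Q$.
\end{itemize}

\subsection{}
For a Lie algebra $\mathfrak a$, let $U_\hbar(\mathfrak a)$ be the
$\CC[\hbar]$-algebra generated by the vector space $\mathfrak a$ with relations
$xy-yx=\hbar^2[x,y]$. We grade $U_\hbar=U_\hbar(\g)$ by $\deg\hbar=1$ and
$\deg\g(i)=i+2$. Note that only the grading depends on $h$, and not the algebra.

By the PBW theorem, $Q_\hbar=U_\hbar/U_\hbar\m_e$ is free over $\CC[\hbar]$, and it
is the Rees module of $Q$. The Rees algebra $W_\hbar$ of $W$ acts on it from the
right. Both are nonnegatively graded, and
$$Q_\hbar/\hbar Q_\hbar=\CC[e+\m^\perp],\qquad W_\hbar/\hbar W_\hbar=\CC[S],\qquad
W_\hbar/(\hbar-1)W_\hbar=W.$$
By (W1), the orbit $Me=q^{-1}(e)$ is a smooth closed subvariety of $\g$ of
dimension $d$. The next lemma is a standard consequence of the freeness of $Q$
over $W$, which goes back to Skryabin's appendix to \cite{P02}.

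\begin{lemma}\label{whit}
If $W$ has a $1$-dimensional representation, then $Q_\hbar$ has a graded quotient
module $V_\hbar$ which is free over $\CC[\hbar]$ and satisfies
$V_\hbar/\hbar V_\hbar=\CC[Me]$.
\end{lemma}

\begin{proof}
By (W1), $\CC[e+\m^\perp]$ has a homogeneous basis over $\CC[S]$. Lift it to
homogeneous elements of $Q_\hbar$. The lifts span $Q_\hbar$ over $W_\hbar$, by
induction on the degree. They are independent, because the coefficients of a
relation would be divisible by every power of $\hbar$. So $Q_\hbar$ is free over
$W_\hbar$. A character $\nu$ of $W$ gives a graded surjection
$W_\hbar\to\CC[\hbar]$, $w\hbar^n\mapsto\nu(w)\hbar^n$, whose reduction modulo
$\hbar$ is evaluation at $e\in S$. Take
$V_\hbar=Q_\hbar\otimes_{W_\hbar}\CC[\hbar]$.
\end{proof}

\section{\bf Differential operators and induced orbits}

\subsection{}\label{D}
Let $D$ be the algebra of differential operators on $G$. For $x\in\g$ define
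vector fields $\rho(x)$ and $\lambda(x)$ by
$$(\rho(x)\psi)(g)=\tfrac{d}{dt}\big|_{t=0}\psi(g\exp tx),\qquad
(\lambda(x)\psi)(g)=\tfrac{d}{dt}\big|_{t=0}\psi(\exp(-tx)g).$$
Let $D_\hbar\subset D[\hbar]$ be the subalgebra generated by $\hbar$, $\CC[G]$ and
$\hbar^2\rho(\g)$. The maps $x\mapsto\hbar^2\rho(x)$ and
$x\mapsto\hbar^2\lambda(x)$ extend to homomorphisms
$\rho_\hbar,\lambda_\hbar\colon U_\hbar\to D_\hbar$ with commuting images, and
$D_\hbar\cong\CC[G]\otimes U_\hbar$ as a right $U_\hbar$-module via $\rho_\hbar$.

We have $D_\hbar/\hbar D_\hbar=\CC[T^*G]$. Commutators in $D_\hbar$ are divisible by
$\hbar^2$, and $\hbar^{-2}[\,\cdot\,,\,\cdot\,]$ reduces to the Poisson bracket of
the symplectic variety $T^*G$. We identify $T^*G$ with $G\times\g$ so that
$\rho_\hbar$ reduces to the pull-back along $(g,x)\mapsto x$. Then $\lambda_\hbar$
reduces to the pull-back along $(g,x)\mapsto-gx$.

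Let $h_0\in\g$ be the derivative of an arbitrary cocharacter of $G$. Write
$U^0_\hbar$ for the algebra $U_\hbar$ graded by means of $h_0$ in place of $h$.
Since $D$ is a rational $G\times G$-module, $\ad(\rho(h)+\lambda(h_0))$ is
diagonalisable on $D$ with integer eigenvalues. Give $a\hbar^n$ degree $j+n$ when
$a\in D$ has eigenvalue $j$. This makes $D_\hbar$ a $\Z$-graded algebra, and both
$$\rho_\hbar\colon U_\hbar\to D_\hbar\qquad\text{and}\qquad
\lambda_\hbar\colon U^0_\hbar\to D_\hbar$$
preserve degrees.

Using $\rho_\hbar$, form the graded left $D_\hbar$-module
$$T=D_\hbar\otimes_{U_\hbar}Q_\hbar\cong\CC[G]\otimes Q_\hbar.$$
It carries a right action of $U_\hbar^0$, through $\lambda_\hbar$ on the factor
$D_\hbar$, and a right action of $W_\hbar$ on the factor $Q_\hbar$. The three
actions commute. The module $T$ has no $\hbar$-torsion, and
$T/\hbar T=\CC[G\times(e+\m^\perp)]$. On this quotient $U^0_\hbar$ acts through
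the morphism
$$\mu\colon G\times(e+\m^\perp)\to\g,\qquad \mu(g,x)=-gx.$$

\begin{lemma}\label{tor}
The morphism $\mu$ is smooth, and $\Tor_1^{U^0_\hbar}(T,K)=0$ for every
$U^0_\hbar$-module $K$ killed by $\hbar$.
\end{lemma}

\begin{proof}
The image of the differential of $\mu$ at $(1,x)$ is $[\g,x]+\m^\perp$. Its
orthogonal complement is $\g_x\cap\m$, which is zero because $M$ acts freely on
$e+\m^\perp$. By $G$-equivariance $\mu$ is smooth, so $T/\hbar T$ is flat over
$\CC[\g]$. As $T$ has no $\hbar$-torsion, a free resolution of $T$ over $U^0_\hbar$
reduces modulo $\hbar$ to a free resolution of $T/\hbar T$. Therefore
$\Tor_1^{U^0_\hbar}(T,K)=\Tor_1^{\CC[\g]}(T/\hbar T,K)=0$.
\end{proof}

\subsection{}
Let $A=\bigoplus_{n\ge0}A_n$ be a polynomial algebra in $\hbar$ and finitely many
further variables of positive degree. The case $A=\CC[\hbar]$ would suffice for
Theorem~\ref{A}; the further variables are for use in Section~4.

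\begin{prop}\label{key}
Let $N$ be a graded module over $U^0_\hbar\otimes_{\CC[\hbar]}A$ which is generated
by one vector of degree $0$ and is free over $A$. Suppose that
$N/A_{\ge1}N\cong\CC[\Lambda]$ as a $\CC[\g]$-module, where $\Lambda\subset\g$ is a
smooth closed subvariety of pure dimension $d$ which meets $\OO$. Then there is a
homomorphism of graded $\CC[\hbar]$-algebras $\varphi\colon W_\hbar\to A$.
\end{prop}

\begin{proof}
(a) Let $Z=\mu^{-1}(\Lambda)$, a closed subscheme of $T^*G$. It is nonempty since
$-\OO=\OO$. By Lemma~\ref{tor} it is smooth. Its codimension in
$G\times(e+\m^\perp)$ is $\dim\g-d=\dim\m^\perp$, so it has pure dimension
$\dim G$.

Put $D_A=D_\hbar\otimes_{\CC[\hbar]}A$ and
$$F=T\otimes_{U^0_\hbar}N,\qquad F^n=A_{\ge n}F.$$
Then $F$ is a graded $(D_A,W_\hbar)$-bimodule. It is generated over $D_A$ by the
tensor product $v$ of the generators of $T$ and $N$, which has degree $0$. As $N$
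is free over $A$, we have exact sequences
$$0\to A_{\ge n+1}N\to A_{\ge n}N\to A_n\otimes\CC[\Lambda]\to0.$$
By Lemma~\ref{tor} they remain exact after tensoring with $T$. Hence
$T\otimes_{U_\hbar^0}A_{\ge n}N$ identifies with $F^n$, and
\begin{equation}\label{grF}
F^n/F^{n+1}=A_n\otimes\CC[Z]\qquad(n\ge0).
\end{equation}
For $u\in A_{\ge n}D_A$, let $\bar u$ be its class in
$A_{\ge n}D_A/A_{\ge n+1}D_A=A_n\otimes\CC[T^*G]$, viewed as an $A_n$-valued
function. Every element of $F^n$ has the form $uv$ with such a $u$, and its class
in (\ref{grF}) is $\bar u|_Z$.

\smallskip\noindent
(b) Let $J\subset D_A$ be the annihilator of $v$. We claim that
\begin{equation}\label{const}
\text{if $u\in A_{\ge n}D_A$ and $Juv=0$, then $\bar u|_Z$ is locally constant.}
\end{equation}
Let $I\subset\CC[T^*G]$ be the ideal of $Z$. Each function in $I$ has a lift in
$J$. Indeed, any lift $a'\in D_A$ satisfies $a'v\in F^1=A_{\ge1}D_Av$, so it can be
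corrected by an element of $A_{\ge1}D_A$.

Now let $a\in J$ and let $u$ be as in (\ref{const}). Then $[a,u]v=auv-uav=0$. The
commutator $[a,u]$ lies in $A_{\ge n+2}D_A$, and its class is
$\hbar^2\{\bar a,\bar u\}$. Multiplication by $\hbar^2$ is injective on $A$, so
(\ref{grF}) gives
$$\{I,\bar u\}|_Z=0.$$
For $n=0$ and $u\in J$ this says that $Z$ is coisotropic. Being smooth of
dimension $\dim G$, it is Lagrangian. So the Hamiltonian vector fields of the
functions in $I$ span the tangent spaces of $Z$. For general $u$ the displayed
equation now says that $\bar u|_Z$ has zero differential, which proves
(\ref{const}).

\smallskip\noindent
(c) Let $w\in W_\hbar$ be homogeneous of degree $k$. Then $J(vw)=(Jv)w=0$. If
$vw\in F^n$, its class in (\ref{grF}) is therefore locally constant. This class
lies in $A_n\otimes\CC[Z]_{k-n}$, because $vw$ has degree $k$. The grading of
$\CC[Z]$ comes from an action of the connected group $\CC^\times$ on $Z$, so
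locally constant functions have degree $0$. For $n<k$ the class thus vanishes,
and $vw\in F^{n+1}$. Starting from $n=0$, we conclude that $vw\in F^k$.

Fix a point $\zeta\in Z$ and define
\begin{equation}\label{phi}
\varphi(w)=\bar u(\zeta)\in A_k,\qquad\text{where }vw=uv,\quad u\in A_{\ge k}D_A.
\end{equation}
This depends only on the class of $vw$ in $F^k/F^{k+1}$, so it defines a graded
linear map. If $vw'=u'v$ is the corresponding expression for a homogeneous $w'$,
then $vww'=uvw'=uu'v$. Hence $\varphi(ww')=\varphi(w)\varphi(w')$. Finally,
$\varphi(1)=1$ and $\varphi(\hbar)=\hbar$.
\end{proof}

\subsection{}\label{ind}
We apply the proposition to an induced Whittaker module.

\begin{proof}[Proof of Theorem~\ref{A}]
Write $\lv=\lv'\oplus\z$, where $\lv'=[\lv,\lv]$ and $\z$ is the centre. Choose an
$\mathfrak{sl}_2$-triple $(e_0,h_0,f_0)$ in $\lv'$, and use this $h_0$ in
\S\ref{D}. Let $M_0$ be the analogue of $M$ for $(\lv',e_0)$. Lemma~\ref{whit}
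gives a cyclic graded $U_\hbar(\lv')$-module $V_\hbar$, free over $\CC[\hbar]$,
with $V_\hbar/\hbar V_\hbar=\CC[M_0e_0]$.

Let $A=\Sym(\z)[\hbar]$ with $\z$ in degree $2$, and put
$$N=U^0_\hbar\otimes_{U_\hbar(\p)}\big(V_\hbar\otimes\Sym(\z)\big).$$
Here $\n$ acts by zero on $V_\hbar\otimes\Sym(\z)$, while $\z$ and $A$ act on it by
multiplication. Since $\ad h_0$ preserves $\lv'$ and $\n$ and kills $\z$, the
module $N$ is graded, and it is generated by one vector of degree $0$. By the PBW
theorem it is free over $A$. As $\n^\perp=\p$, we have
$$N/\hbar N=\CC[\Lambda+\z],\qquad N/A_{\ge1}N=\CC[\Lambda],\qquad
\text{where }\Lambda=M_0e_0+\n.$$
The variety $\Lambda$ is smooth and closed, and its dimension is
$\frac12\dim\OO_0+\dim\n=d$ by (\ref{LS}). The orbit $\OO$ meets $\OO_0+\n$.
Conjugating by the Levi subgroup, we see that it meets $e_0+\n\subset\Lambda$.

Proposition~\ref{key} now gives $\varphi\colon W_\hbar\to A$. Setting $\hbar=1$
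and $\z=0$, we obtain an algebra homomorphism $U(\g,e)\to\CC$.
\end{proof}

\section{\bf Sheets and the variety of characters}

\subsection{}
In this section we need three more standard facts. The slice $S$ has codimension
$2d$ and is transversal to all adjoint orbits \cite[2.2]{GG}. The symplectic
leaves of the Poisson algebra $\gr W=\CC[S]$ are the components of the
intersections of $S$ with adjoint orbits \cite[Sect.~3, Thm.~4.1]{GG}. The group
$C(e)$ acts on $W$ by filtered automorphisms, inducing its natural action on
$\CC[S]$; see \cite{GG} and \cite[2.1]{P07}.

Put $X=X_1\cup\dots\cup X_s$. For an irreducible closed subset $Y\subset\E$, let
$R_Y$ be the Rees algebra of $\CC[Y]$ for the filtration induced by
$W\twoheadrightarrow\CC[Y]$. Then $R_Y/\hbar R_Y$ is a quotient of $\CC[S]$. It
defines a closed subset $K(Y)\subset S$, the {\it asymptotic cone} of $Y$. Clearly
$Y\subset Y'$ implies $K(Y)\subset K(Y')$. The following upper bound is known;
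compare \cite{To}.

\begin{lemma}\label{upper}
The cone $K(Y)$ is nonempty, has pure dimension $\dim Y$, and lies in $X$.
\end{lemma}

\begin{proof}
The algebra $R_Y$ is a finitely generated domain with
$R_Y[\hbar^{-1}]=\CC[Y][\hbar^{\pm1}]$, and $\hbar$ is not a unit in it. The first
two assertions follow from Krull's principal ideal theorem.

Since $R_Y$ is commutative and has no $\hbar$-torsion, all Poisson brackets on $S$
vanish at any point $x\in K(Y)$. So the leaf through $x$ is a point, and
$\dim Gx=2d$ by transversality. A sheet through $x$ is stable under $G$ and under
nonzero scalars, and is closed in $\{y\mid\dim Gy=2d\}$. It therefore contains
$e=\lim_{t\to0}t*x$. Thus $x\in X$.
\end{proof}

\subsection{}
For the lower bound we compute the homomorphism of \S\ref{ind} modulo $\hbar$.
The finiteness statement in the proof has a counterpart for Losev's functor
\cite[Thm.~6.5.2]{Lo11}.

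\begin{lemma}\label{lower}
If $U([\lv_i,\lv_i],e_i)$ has a $1$-dimensional representation, then every
component of $X_i$ equals $K(Y)$ for some irreducible closed $Y\subset\E$.
\end{lemma}

\begin{proof}
(a) Apply \S\ref{ind} with $(\lv,e_0)=(\lv_i,e_i)$. Modulo $\hbar$, the map
$\varphi$ is the pull-back along a morphism $\sigma\colon\z\to S$. Also,
$F/\hbar F=\CC[\widetilde Z]$ with $\widetilde Z=\mu^{-1}(\Lambda+\z)$. The algebra
$\Sym(\z)=\CC[\z]$ acts on it through the smooth morphism
$\pi\colon\widetilde Z\to\Lambda+\z\to\z$.

Fix $z\in\z$. As $\pi$ is smooth and $\pi(\zeta)=0$, there is a germ of a
holomorphic curve $\zeta(t)=(g(t),x(t))$ in $\widetilde Z$ with $\zeta(0)=\zeta$ and
$\pi(\zeta(t))=t^2z$. Let $w\in W_\hbar$ have degree $k$ and image
$\bar w\in\CC[S]$. Reduce the equation $vw=uv$ in (\ref{phi}) modulo $\hbar$ and
evaluate it at $\zeta(t)$. A function of degree $n$ in $\CC[\z]$ is multiplied by
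$t^n$ when $z$ is replaced by $t^2z$, so we get
$$\bar w\big(q(x(t))\big)=t^k\,\bar w(\sigma(z))+O(t^{k+1}).$$
As this holds for all homogeneous $w$,
\begin{equation}\label{limit}
\sigma(z)=\lim_{t\to0}\,t^{-1}*q(x(t)).
\end{equation}

\smallskip\noindent
(b) The element $-q(x(t))$ is conjugate to $\mu(\zeta(t))\in\OO_0+\n+t^2z$. Hence
$t^{-1}*q(x(t))$ lies in $G(\OO_0+\n-z)$. Suppose $z\in\z_{\rm reg}$. For
$y\in\OO_0$ the operator $\ad(y-z)$ is invertible on $\n$, so $y-z+\n$ is a single
orbit of $\exp\n$. Thus $G(\OO_0+\n-z)=G(e_0-z)$, and (\ref{limit}) gives
$$\sigma(z)\in\overline{G(e_0-z)}\subset\overline{\Sh_i}\qquad(z\in\z_{\rm reg}).$$

Since $\z_{\rm reg}$ is dense in $\z$, this has two consequences. First,
$\sigma(\z)\subset S\cap\overline{\Sh_i}$. This intersection is $X_i$, because
orbits meeting $S$ have dimension at least $2d$ and orbits in $\overline{\Sh_i}$
have dimension at most $2d$. Secondly, every $G$-invariant polynomial takes the
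same value at $\sigma(z)$ and at $-z$, for all $z\in\z$. Therefore
$\sigma^{-1}(e)=\{0\}$.

By the graded Nakayama lemma, $A$ is then a finite module over $\varphi(W_\hbar)$.
In particular $\sigma$ is finite. So $\sigma(\z)$ is closed and irreducible of
dimension $\dim\z$, and is a component of $X_i$.

\smallskip\noindent
(c) Setting $\hbar=1$ in $\varphi$ gives a homomorphism $W\to\CC[\z]$. Its kernel
defines an irreducible closed subset $Y\subset\E$. A homogeneous element of $A$
which vanishes at $\hbar=1$ is zero, so $\varphi(W_\hbar)=R_Y$. The finite morphism
$\Specm A\to\Specm R_Y$ is surjective, and over $\hbar=0$ this gives
$K(Y)=\sigma(\z)$. Translating $Y$ by $C(e)$ gives the other components of $X_i$.
\end{proof}

\subsection{}
It remains to compare the two lemmas.

\begin{proof}[Proof of Theorem~\ref{B}]
If $X'\in\Comp(X_i)$, then $GX'=\Sh_i$ by \S\ref{sheets}, so $X'\not\subset X_j$ for
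$j\ne i$. Hence $\Comp(X)$ is the disjoint union of the sets $\Comp(X_i)$.

For each $X'\in\Comp(X)$, Lemma~\ref{lower} lets us choose an irreducible closed
set $Y_{X'}\subset\E$ with cone $X'$. These sets are pairwise distinct. Let $Y$ be
a component of $\E$ containing $Y_{X'}$. Then $X'\subset K(Y)\subset X$, so $X'$ is
a component of $K(Y)$. Lemma~\ref{upper} gives $\dim Y=\dim X'=\dim Y_{X'}$, and so
$Y_{X'}=Y$ is a component of $\E$.

Put $\tau(Y_{X'})=X'$. For any other component $Y$ of $\E$, let $\tau(Y)$ be a
component of $X$ containing a component of $K(Y)$. Then $\dim Y\le\dim\tau(Y)$ by
Lemma~\ref{upper}.
\end{proof}

\begin{rem}
If $\OO$ is rigid, then $X$ is finite. Lemma~\ref{upper} alone then shows that
$\E$ is finite, as was also proved in \cite{P10}.
\end{rem}

\section{\bf Small representations in large characteristic}

\subsection{}
We keep the assumptions of Theorem~\ref{C} and choose $h,f\in\g_{\mathbb Q}$. Let
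$G_\kk$ be the simply connected group with Lie algebra $\g_\kk$. For $p\gg0$ the
Killing form identifies $\g_\kk^*$ with $\g_\kk$ and $\chi$ with $e=e\otimes1$, and
the orbit $G_\kk e$ has dimension $2d$. Moreover, $\gamma$ reduces to a cocharacter
of $G_\kk$. Its weight spaces $\g_\kk(i)$ satisfy
$\g_\kk(i)^{[p]}\subset\g_\kk(pi)$.

\begin{lemma}\label{small}
For $p\gg0$ there is $\eta\in e+\bigoplus_{i\le1}\g_\kk(i)$ such that
$U_\eta(\g_\kk)$ has a nonzero module of dimension at most $p^d$.
\end{lemma}

\begin{proof}
(a) Take a basis $x_1,\dots,x_m$ of $\g_{\mathbb Q}$ consisting of eigenvectors of
$\ad h$. Number it so that the differentials of $x_1,\dots,x_d$ form a basis of the
cotangent space of $Me$ at $e$. These $d$ elements are nonconstant on $Me$, so they
have positive Kazhdan degree. By the graded Nakayama lemma they generate $\CC[Me]$,
and they do so freely since $\dim Me=d$.

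Let $V_\hbar$ be as in Lemma~\ref{whit}, and let $v$ be the generator of the
$\g$-module $V=V_\hbar/(\hbar-1)V_\hbar$. Let $V_n$ be the span of the vectors
$\omega v$, where $\omega$ is a word in $x_1,\dots,x_m$ of Kazhdan degree at most
$n$. By Lemma~\ref{whit}, the vectors $x^{\bf a}v=x_1^{a_1}\cdots x_d^{a_d}v$ of
degree at most $n$ form a basis of $V_n$. In particular $V_n=0$ for $n<0$.

Choose a finitely generated subring $R\subset\CC$ such that the $x_j$ form a basis
of $\g_R=\g_\Z\otimes R$, and such that $R$ contains the coordinates of the $m$
vectors $x_jv$ in the basis $\{x^{\bf a}v\}$. We claim that for every word $\omega$
of degree at most $n$, the vector $\omega v$ is an $R$-linear combination of the
$x^{\bf a}v$ of degree at most $n$. We use induction on $n$, the case $n<0$ being
trivial. Permuting the letters of $\omega$ changes it by an $R$-linear combination
of words of smaller degree, so we may permute them freely. If some $x_j$ with $j>d$
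occurs, move it to the right end and expand $x_jv$. This lowers the number of such
letters without raising the degree. When none is left, put the letters in order.
This proves the claim.

\smallskip\noindent
(b) Thus $V_R=\bigoplus_{\bf a}Rx^{\bf a}v$ is a $\g_R$-module. For all but
finitely many $p$ there is a ring homomorphism $R\to\kk$. Then $V_R\otimes_R\kk$ is
a nonzero cyclic $\g_\kk$-module. Let $E$ be a simple quotient of it, let $\eta$ be
the $p$-character of $E$, and let $\bar v\ne0$ be the image of $v$.

Let $j\le d$ and $x_j\in\g(i)$. On $E$ we have $x_j^p=x_j^{[p]}+\eta(x_j)^p$. The
terms on the right have Kazhdan degrees $pi+2$ and $0$, both smaller than
$p(i+2)$. By (a), any vector $x^{\bf a}\bar v$ with $a_j\ge p$ is therefore a
combination of vectors $x^{\bf b}\bar v$ of smaller degree. So $E$ is spanned by the
$x^{\bf a}\bar v$ with all $a_j<p$, and $\dim E\le p^d$.

If $x\in\g_\kk(i)$ with $i\le-2$, then $x\bar v=\chi(x)\bar v$, and $x^{[p]}=0$ for
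$p\gg0$. Hence $\eta(x)=\chi(x)$, so $\eta$ has the stated form.
\end{proof}

\subsection{}
We finish with the degeneration argument of \cite[Sect.~2]{P10}. It uses two
classical theorems, valid for $p\gg0$ and all $\xi\in\g_\kk$.
\begin{itemize}
\item[(KW1)] Let $\xi=\xi_s+\xi_n$ be the Jordan decomposition and let $\lv$ be the
centraliser of $\xi_s$, a Levi subalgebra of codimension $2c$. Then
$U_\xi(\g_\kk)\cong\Mat_{p^c}(U_\xi(\lv))$. This is the Kac--Weisfeiler theorem in
the form given by Friedlander and Parshall \cite{FP}; see \cite[2.5]{P02}.
\item[(KW2)] The dimension of every finite dimensional $U_\xi(\g_\kk)$-module is
divisible by $p^{(\dim G_\kk\xi)/2}$ \cite[Thm.~3.10]{P95}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\Xi$ be the set of all $\xi$ such that $U_\xi(\g_\kk)$ has a proper left ideal
of codimension at most $p^d$. It is $G_\kk$-stable. A PBW basis identifies all the
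$U_\xi(\g_\kk)$ with one vector space, on which the multiplication depends
polynomially on $\xi$. Since Grassmannians are complete, $\Xi$ is closed.

In the notation of (KW1), we have
$U_\xi(\lv)=U_{\xi_n}([\lv,\lv])\otimes U_\xi(\z(\lv))$, and the second factor is
commutative. So the least dimension of a nonzero $U_\xi(\g_\kk)$-module depends only
on $\lv$ and on the nilpotent orbit of $\xi_n$ in $\lv$. Neither changes when $\xi$
is multiplied by a nonzero scalar. Hence $\Xi$ is stable under such scalars, and
therefore under the action $t*\xi=t^2\gamma(t)^{-1}\xi$.

The element $\eta$ of Lemma~\ref{small} lies in $\Xi$, so
$\chi=\lim_{t\to0}t*\eta$ lies in $\Xi$ as well. Thus $U_\chi(\g_\kk)$ has a simple
module of dimension at most $p^d$. By (KW2) its dimension is exactly $p^d$.
\end{proof}

\begin{thebibliography}{GTW}

\bibitem[Bo]{Bo} W.~Borho, {\it \"Uber Schichten halbeinfacher Lie-Algebren},
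Invent. Math. {\bf 65} (1981), 283--317.

\bibitem[BG]{BG} J.~Brown and S.~M.~Goodwin, {\it On the variety of $1$-dimensional
representations of finite $W$-algebras in low rank}, J. Algebra {\bf 511} (2018);
arXiv:1708.08609.

\bibitem[FP]{FP} E.~M.~Friedlander and B.~J.~Parshall, {\it Modular representation
theory of Lie algebras}, Amer. J. Math. {\bf 110} (1988), 1055--1093.

\bibitem[GG]{GG} W.~L.~Gan and V.~Ginzburg, {\it Quantization of Slodowy slices},
Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem[Gi]{Gi} V.~Ginzburg, {\it Harish-Chandra bimodules for quantized Slodowy
slices}, Represent. Theory {\bf 13} (2009), 236--271.

\bibitem[GRU]{GRU} S.~M.~Goodwin, G.~R\"ohrle and G.~Ubly, {\it On $1$-dimensional
representations of finite $W$-algebras associated to simple Lie algebras of
exceptional type}, LMS J. Comput. Math. {\bf 13} (2010); arXiv:0905.3714.

\bibitem[GTW]{GTW} S.~M.~Goodwin, L.~Topley and M.~Westaway, {\it Parabolic induction
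for modular finite $W$-algebras}, arXiv:2606.21280.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, {\it Deformation quantization
modules}, Ast\'erisque {\bf 345} (2012).

\bibitem[Ka]{Ka} P.~I.~Katsylo, {\it Sections of sheets in a reductive algebraic Lie
algebra}, Math. USSR-Izv. {\bf 20} (1983), 449--458.

\bibitem[Lo10]{Lo10} I.~Losev, {\it Quantized symplectic actions and $W$-algebras},
J. Amer. Math. Soc. {\bf 23} (2010), 35--59.

\bibitem[Lo11]{Lo11} I.~Losev, {\it $1$-dimensional representations and parabolic
induction for $W$-algebras}, Adv. Math. {\bf 226} (2011); arXiv:0906.0157.

\bibitem[LS]{LS} G.~Lusztig and N.~Spaltenstein, {\it Induced unipotent classes},
J. London Math. Soc. (2) {\bf 19} (1979), 41--52.

\bibitem[P95]{P95} A.~Premet, {\it Irreducible representations of Lie algebras of
reductive groups and the Kac--Weisfeiler conjecture}, Invent. Math. {\bf 121}
(1995), 79--117.

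\bibitem[P02]{P02} A.~Premet, {\it Special transverse slices and their enveloping
algebras}, with an appendix by S.~Skryabin, Adv. Math. {\bf 170} (2002), 1--55.

\bibitem[P07]{P07} A.~Premet, {\it Enveloping algebras of Slodowy slices and the
Joseph ideal}, J. Eur. Math. Soc. {\bf 9} (2007), 487--543.

\bibitem[P10]{P10} A.~Premet, {\it Commutative quotients of finite $W$-algebras},
Adv. Math. {\bf 225} (2010), 269--306; arXiv:0809.0663. Numbering follows the
preprint of September 2008.

\bibitem[P14]{P14} A.~Premet, {\it Multiplicity-free primitive ideals associated with
rigid nilpotent orbits}, Transform. Groups {\bf 19} (2014); arXiv:1310.3346.

\bibitem[SKK]{SKK} M.~Sato, T.~Kawai and M.~Kashiwara, {\it Microfunctions and
pseudo-differential equations}, in Lecture Notes in Math., Vol.~287, Springer, 1973,
pp.~265--529.

\bibitem[To]{To} L.~Topley, {\it One dimensional representations of finite
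$W$-algebras, Dirac reduction and the orbit method}, Invent. Math. {\bf 234} (2023);
arXiv:2102.00903.

\end{thebibliography}
\end{document}
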